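# Noise-induced Horseshoes and a Lorenz Attractor in Nonlocally Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that independent Gaussian noise of arbitrarily small intensity can induce deterministic chaos in the nonlinear Fokker–Planck equation of nonlocally coupled phase oscillators whose noiseless synchronous state is stable. For phase shifts close to π/2, and at any fixed fraction of the critical noise intensity, we reduce this equation rigorously to a three-dimensional system of Lorenz type. For the sine coupling and exponential kernel with which Kawamura, Nakao, and Kuramoto observed noise-induced turbulence numerically, we obtain a horseshoe. When the field mediating the coupling has a suitable small relaxation time, we obtain the classical Lorenz attractor, and every solution starting near the uniform oscillation has a positive Lyapunov exponent. Both results hold on open sets of parameters.

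## I. Introduction

Independent noise acting on the members of a large population changes the deterministic equation that the population obeys. It usually simplifies the collective motion, but it can also destabilize it. For example, Shiogai and Kuramoto [2] derived a complex Ginzburg–Landau equation for nonlocally coupled noisy oscillators. Kawamura, Nakao, and Kuramoto [1] then showed, by simulations and formal reductions, that noise can turn a stable uniform oscillation into turbulence. Frequency disorder has a similar effect [3,4]. Recently, Liu [5] obtained the window of instability in closed form for Cauchy noise, and computed it from a truncated moment hierarchy for Gaussian noise.

Instability of the uniform oscillation does not imply chaos, since it may lead to a steady or periodic pattern. To our knowledge, the noise-induced chaos of Ref. [1] has not been proved for any parameter value.

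In this paper, we prove it in the region of weak noise, at a fixed relative distance from the Hopf bifurcation line. For the phase model of Ref. [1], we find an invariant set of positive topological entropy. If a small relaxation time of the mediating field, set to zero in Ref. [1], is retained, we find chaos that is robust and attracting.

We first rewrite the Fokker–Planck equation in the Möbius variables of Watanabe and Strogatz [6,7]. At phase shift π/2 and zero noise, the equation is reversible and has a threshold with a triple zero eigenvalue. That such a threshold leads formally to the Lorenz equations is an idea of Clerc, Coullet, and Tirapegui [8]. They, and earlier Malomed and Nepomnyashchy [9], applied reductions of this kind to the Ginzburg–Landau equation.

Two difficulties arise here. Gaussian noise destroys the invariant Ott–Antonsen manifold [10,11]. Moreover, infinitely many oscillating modes are damped on the same time scale as the three slow variables, so the center-manifold theorem does not apply. We compute the damping rates of all these modes and control them with one Lyapunov functional. The horseshoe then follows from a shooting argument, and the attractor from Tucker's theorem [12], which is the only computer-assisted ingredient.

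Section II gives the model and the results. Section III introduces the Möbius moments, and Sec. IV derives the amplitude equation with error bounds. Section V proves the two results on chaos. The longer calculations are in the appendices.

## II. Noise-induced chaos in nonlocally coupled phase oscillators

### A. General model

The phase density $f(\phi,x,t)$ obeys

$$\partial_tf=-\partial_\phi\big[\{\omega+\mathrm{Im}(he^{-i\phi})\}f\big]+D\,\partial_\phi^2f,\tag{1}$$

$$h=e^{-i\alpha}H,\qquad H-e^{i\delta}\partial_x^2H=z_1,\qquad z_n=\int_0^{2\pi}e^{in\phi}f\,d\phi .\tag{2}$$

We take $0\le x\le L$ with $\partial_xH=0$ at both ends. By even extension, every solution is also a solution on a ring of length $2L$. We assume $0<\alpha<\pi/2$ and $0\le\delta<\pi/3$.

For $\delta=0$, $H$ is the convolution of $z_1$ with $e^{-|x|}/2$. Equation (1) is then Eq. (24) of Ref. [1] with the Stuart–Landau coupling function $-\sin(\phi+\alpha)$.

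The angle $\delta$ comes from the relaxation time $\tau_m$ of the mediating substance in Eq. (5) of Ref. [1]. A signal of frequency $\omega$ is transmitted by $(1+i\omega\tau_m-\partial_x^2)^{-1}$. After rescaling $x$ and absorbing a constant factor into the coupling, this gives Eq. (2) with $\delta=-\arg(1+i\omega\tau_m)$.

The two extremes of the noise intensity are simple. For wavenumber $q\ne0$,

$$\mathrm{Re}\,\frac{e^{-i\alpha}}{1+e^{i\delta}q^2}=\frac{\cos\alpha+q^2\cos(\alpha+\delta)}{1+2q^2\cos\delta+q^4}<\cos\alpha .\tag{3}$$

At $D=0$, a phase perturbation of the synchronous state grows at the left-hand side of (3) minus $\cos\alpha$. The synchronous state is therefore linearly stable.

Next, let $\langle\cdot\rangle$ denote the spatial mean, and put $N=\langle\sum_{n\ge1}|z_n|^2/n\rangle$. The equations for the $z_n$ telescope [13] to give

$$\dot N=\mathrm{Re}\langle h\bar z_1\rangle-2D\Big\langle\sum_{n\ge1}n|z_n|^2\Big\rangle .\tag{4}$$

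By (3), every solution tends to the incoherent state when $D>D_c=\tfrac12\cos\alpha$.

### B. Main results

Distances are measured in the norm underlying $N$. Entropy and Lyapunov exponents refer to the dynamics modulo a common rotation of all phases. We write $\epsilon=\cot\alpha$, so that $D_c\to0$ as $\epsilon\to0$. Constants $c$ and $C$ are positive and independent of $\epsilon$.

**Theorem 1.** *Let $\delta=0$ and $D=D_c/4$. For every sufficiently small $\epsilon>0$ there is $L=\pi/\sqrt2+O(\epsilon^2)$ for which Eq. (1) has a compact invariant set of topological entropy at least $c\epsilon$. This set lies within $O(\epsilon)$ of a uniform oscillation. On it, the $\cos(\pi x/L)$ component of $|z_1|$ consists of successive bursts, and every bi-infinite sequence of signs of the bursts occurs. The same holds for all nearby $(\alpha,D,L)$.*

**Theorem 2.** *For every sufficiently small $\epsilon>0$ there is an open set of parameters $(\alpha,D,\delta,L)$, with $D\approx0.02D_c$, $43\epsilon<\delta<48\epsilon$, and $L\approx0.9$, for which Eq. (1) has a uniform oscillation and a forward-invariant open neighborhood $\mathcal U$ of it with the following properties.*

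1. *Along every solution in $\mathcal U$, three coordinates stay near the Lorenz attractor. In a time proportional to $\epsilon t$, they satisfy the Lorenz equations with parameters $(10,28,8/3)$ up to an error $O(\epsilon)$.*
2. *Every solution in $\mathcal U$ has largest Lyapunov exponent at least $c\epsilon$. In particular, $\mathcal U$ contains no stable steady or periodic state.*
3. *$\mathcal U$ contains a compact invariant set of topological entropy at least $c\epsilon$.*

Thus, with all other parameters fixed, the uniform oscillation is stable without noise, all its small perturbations are chaotic at an intermediate noise intensity, and stronger noise makes the population incoherent.

## III. Reduction to a hierarchy of Möbius moments

### A. Möbius variables

Fix $R\in(0,1)$, and put $S=R^2$, $u=1-S$, $v=1+S$. We replace $(\alpha,D,\delta,L)$ by $(\epsilon,S,\sigma,\mu)$, with $\sigma\ge0$, through

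$$\cot\alpha=\epsilon,\quad D=u^2D_c,\quad \delta=\frac{\epsilon\sigma v^2}{u},\quad \frac1{1+\pi^2/L^2}=\frac uv+\epsilon^2\mu .\tag{5}$$

Rescale time by $\sin\alpha$ and space to $[0,\pi]$. The noise intensity becomes $\epsilon u^2/2$. The map $z_1\mapsto h$ multiplies the mode $\cos jx$ by $-ig_j+\epsilon(g_j-p_j)+O(\epsilon^2g_j)$, where

$$g_j=\frac{u}{u+2Sj^2},\qquad p_j=\frac{\sigma v^2}{u}\,g_j(1-g_j).$$

In particular, $g_1=u/v$ and $p_1=2S\sigma$.

We pass to a frame rotating at frequency $\omega-\Delta(t)$ and define

$$\eta=\frac{e^{i\phi}-R}{1-Re^{i\phi}},\qquad b_n=\int\eta^nf\,d\phi .$$

The drift acts as $\dot\eta=P+i\Omega\eta-\bar P\eta^2$, and $u\,\partial_\phi\eta^n=in(R\eta^{n-1}+v\eta^n+R\eta^{n+1})$. Hence Eq. (1) becomes

$$\dot b_n=n(Pb_{n-1}-\bar Pb_{n+1}+i\Omega b_n)-\tfrac\epsilon2(T^2b)_n,\qquad b_0=1,\tag{6}$$

where

$$P=\frac{h-S\bar h+2iR\Delta}{2u},\qquad \Omega=\frac{2R\,\mathrm{Im}\,h+v\Delta}{u},$$

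$$(Tb)_n=n(Rb_{n-1}+vb_n+Rb_{n+1}),\qquad z_1=R+u\sum_{n\ge1}(-R)^{n-1}b_n .$$

We remove the rotation by imposing $\mathrm{Im}\langle b_1\rangle=0$. The condition $\mathrm{Im}\langle\dot b_1\rangle=0$ is linear in $\Delta$, with coefficient $R/u+O(b)$, so it determines $\Delta$. We write the resulting equation for $b=(b_n)_{n\ge1}$ as $\dot b=F(b,\epsilon)$, and denote the $n$th unit vector by $e_n$.

Let $\mathcal H_s$ be the space with norm $\|w\|_s^2=\langle\sum n^{2s-1}|w_n|^2\rangle$, and let $\|\cdot\|=\|\cdot\|_0$. We use three facts.

- The transport operator $w\mapsto n(Pw_{n-1}-\bar Pw_{n+1}+i\Omega w_n)$, with $w_0=0$, is skew in $\mathcal H_0$. It is bounded from $\mathcal H_0$ to $\mathcal H_{-1}$.
- The operator $T$ is self-adjoint, and $\|Tw\|$ is equivalent to $\|w\|_1$. Its eigenvectors are the Fourier modes in $\phi$, whose components decay exponentially in $n$.
- The coefficients $P,\Omega\in L^\infty$ depend analytically on $b\in\mathcal H_s$, with compact derivative, because $g_j=O(j^{-2})$ and $R<1$.

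For $\epsilon>0$, Eq. (6) is therefore a semilinear parabolic equation and generates a smooth local semiflow in $\mathcal H_0$ [14].

### B. Linearization in the reversible limit

For $\epsilon=0$, the state $b=0$ is stationary, with $\Delta=v/2$, $P=0$, and $\Omega=u/2$. Its linearization $A$ is

$$(Aw)_1=\tfrac{iu}2w_1+P_w,\qquad (Aw)_n=\tfrac{iu}2\,n\,w_n\quad(n\ge2).$$

Here $P_w$ and $\Omega_w$ denote the linear responses of $P$ and $\Omega$. In the mode $\cos jx$ with $j\ge1$, and with $g=g_j$,

$$P_w=\tfrac g2(u\,\mathrm{Im}\,\zeta-iv\,\mathrm{Re}\,\zeta),\quad \Omega_w=-2Rg\,\mathrm{Re}\,\zeta,\quad \zeta=\sum_{n\ge1}(-R)^{n-1}w_n .\tag{7}$$

For $j=0$, $w_1$ is real and $(Aw)_1=\frac u2\mathrm{Im}\,\zeta$. The diagonal block acting on $(\mathrm{Re}\,w_1,\mathrm{Im}\,w_1)$ is thus $A_0=0$ for $j=0$, and for $j\ge1$ it is

$$A_j=\frac u2\begin{pmatrix}0&-\gamma_j\\ \chi_j&0\end{pmatrix},\qquad \gamma_j=1-g_j,\quad \chi_j=1-\frac{vg_j}u .$$

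Since $\chi_1=0$, $A_1$ is a Jordan block. This is the threshold of the conservative problem noted in Ref. [5]. For $j\ge2$, the frequencies $\frac u2\sqrt{\gamma_j\chi_j}$ are distinct and lie in $(0,u/2)$.

None of these frequencies resonates with $nu/2$ for $n\ge2$. Hence there are real-linear maps $K_{nj}=O(g_jR^n)$ such that $\tilde w_{1j}=w_{1j}-\sum_{n\ge2}K_{nj}w_{nj}$ evolves under $A_j$ alone.

This gives an invariant splitting $\mathcal H^c\oplus\mathcal H^f$, with projections $\Pi^c$ and $\Pi^f$. The slow space $\mathcal H^c$ consists of the vectors

$$a=\big[a_0+(a_1+ia_2)\cos x\big]e_1 ,$$

and the fast space is $\mathcal H^f=\{\tilde w_{10}=\tilde w_{11}=0\}$. The operator $A$ is nilpotent on $\mathcal H^c$ and boundedly invertible on $\mathcal H^f$. It conserves

$$|w|_*^2=\tfrac12\sum_{j\ge2}\big[\chi_j(\mathrm{Re}\,\tilde w_{1j})^2+\gamma_j(\mathrm{Im}\,\tilde w_{1j})^2\big]+\Big\langle\sum_{n\ge2}\frac{|w_n|^2}n\Big\rangle .$$

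This form vanishes on $\mathcal H^c$ and is equivalent to $\|w\|^2$ on $\mathcal H^f$. It differs from $\|w\|^2$ by a form that is compact on every $\mathcal H_s$.

## IV. Amplitude equation near the destabilization point of the uniform oscillation

### A. Reduction theorem

Let primes denote derivatives in the slow time $\tau=2S\epsilon t$. The amplitude equation is the extended Lorenz model [15]

$$X''+\lambda X'=X(r-Z-X^2),\qquad Z'=-Z+\rho X^2,\tag{8}$$

with

$$\lambda=2+\frac{S^2}{v^2}+\sigma,\qquad \rho=\frac{3(4v+u^2+\sigma u^2v)}{3-3S+5S^2-S^3},\qquad r=\frac{u\mu}{8S}+r_0 .\tag{9}$$

The constant $r_0(S,\sigma)$ is not needed, since any value of $r$ is reached by choosing $\mu$. We write Eq. (8) as $U'=\mathcal F(U)$, with $U=(X,X',Z)$.

**Theorem 3.** *Fix $S\in(0,1)$, $\sigma\ge0$, $\mu$, and a ball $\mathcal B\subset\mathbb R^3$, and put $\varkappa=1+S/8$. For small $\epsilon$, there are coordinates $(U,w)\in\mathcal B\times\mathcal H^f$ for Eq. (6), and a quadratic form $\mathcal V(w)$ depending on $X$ and uniformly equivalent to $\|w\|^2$, with the following property. While $U\in\mathcal B$ and $\mathcal V(w)\le\epsilon^8$,*

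$$U'=\mathcal F(U)+O(\epsilon),\qquad \mathcal V(w)'\le-2\varkappa\mathcal V(w)+C\epsilon^{10}.\tag{10}$$

*Tangent vectors $(\hat U,\epsilon^3\hat w)$ along such solutions satisfy*

$$\hat U'=\partial_U\mathcal F\,\hat U+O(\epsilon)(|\hat U|+\|\hat w\|),\qquad \mathcal V(\hat w)'\le-2\varkappa\mathcal V(\hat w)+C\epsilon^2|\hat U|^2 .\tag{11}$$

*The $\cos x$ component of $|z_1|$ is a positive constant times $\epsilon X$, up to $O(\epsilon^2)$. All estimates are locally uniform in $(S,\sigma,\mu)$.*

The inequality $\varkappa>1$ says that every other mode decays faster than $Z$. The rest of this section proves the theorem.

### B. Slow dynamics

We seek a polynomial $\psi(a,\epsilon)\in\mathcal H^f$ of degree five such that $\Psi=a+\psi$ satisfies

$$\Pi^fF(\Psi,\epsilon)-\partial_a\psi\;\Pi^cF(\Psi,\epsilon)=O\big((|a|+|\epsilon|)^6\big).\tag{12}$$

Direct substitution gives $\partial_\epsilon F(0,0)=A(iSe_2/u)$. So the linear part of $\psi$ is $-i\epsilon Se_2/u$, and $\Pi^c\partial_\epsilon F(0,0)=0$.

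At each higher degree $k$, Eq. (12) prescribes $A\psi_k-\partial_a\psi_k\,Aa$. The first of these two operators is invertible, the second is nilpotent, and they commute. Thus $\psi$ exists and is unique. Its coefficients have finitely many components in $n$ and $j$.

By uniqueness, $\psi$ inherits two symmetries of Eq. (6):

- the reflection $x\to\pi-x$, which changes the signs of $a_1$ and $a_2$;
- the reversal $(b,\epsilon,t)\to(\bar b,-\epsilon,-t)$, which changes the sign of $a_2$.

Give $a_1$ and $\epsilon$ weight one, and give $a_0$ and $a_2$ weight two. In the reduced equation $\dot a=\Pi^cF(\Psi,\epsilon)$, the symmetries leave only the following terms of lowest weight:

| Equation | Terms | Weight |
|---|---|---|
| $\dot a_1$ | $a_2,\ \epsilon a_1$ | 2 |
| $\dot a_2$ | $a_1^3,\ a_0a_1,\ \epsilon a_2,\ \epsilon^2a_1$ | 3 |
| $\dot a_0$ | $a_1a_2,\ \epsilon a_0,\ \epsilon a_1^2,\ \epsilon^3$ | 3 |

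We replace $a$ by $(\xi,\dot\xi,\nu)$, where $\xi=ua_1$ and $\nu=N(\Psi)-N(0)=2Ra_0+\cdots$, keeping the terms of lowest weight. This is an invertible polynomial change of variables. Up to terms of weight four, Appendices A and C give

$$\ddot\xi+\epsilon\Lambda_1\dot\xi=\xi\big[\epsilon^2(\tfrac12uS\mu+k_1)+\kappa(\nu-m\xi^2)\big],\qquad \dot\nu=-\epsilon\big(2S\nu+\beta\xi^2+k_2\epsilon^2\big).\tag{13}$$

The constants $k_1$ and $k_2$ do not depend on $\mu$, and

$$\Lambda_1=2S\lambda,\quad \kappa=\frac{u^2S}{v^2},\quad m=\frac{3-3S+5S^2-S^3}{6u^2v},\quad \beta=\frac{4S}{u^2}+\frac Sv+S\sigma .$$

Now put

$$X=\frac{\sqrt{\kappa m}\,\xi}{2S\epsilon},\qquad Z=-\frac{\kappa}{4S^2}\Big(\frac{\nu}{\epsilon^2}+\frac{k_2}{2S}\Big).$$

The reduced equation becomes Eq. (8), with $\rho=\beta/(2Sm)$, up to $O(\epsilon)$ in $C^1(\mathcal B)$.

### C. Fast modes

For $U\in\mathcal B$, put $y=a_1/\epsilon$. Then

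$$\Psi=\epsilon\big(y\cos x\;e_1-iSe_2/u\big)+O(\epsilon^2),\qquad \partial_bF(\Psi,\epsilon)=A+\epsilon B(y)+O(\epsilon^2),\tag{14}$$

where the last remainder maps $\mathcal H_0$ to $\mathcal H_{-1}$. The following lemma is proved in Appendices A and B.

**Lemma 1.** *There is a quadratic form $\mathcal V=\frac12|w|_*^2+O(\epsilon\|w\|^2)$ on $\mathcal H^f$, depending on $y$, with the following property. Suppose $|y|\le C$, $|\dot y|\le C\epsilon$, and*

$$\dot w=Aw+\epsilon\Pi^fB(y)w+\varrho,\qquad \|\varrho\|_{-1}\le C\epsilon^2\|w\|+\epsilon\varrho_0 .$$

*Then $\mathcal V'\le-2\varkappa\mathcal V+C'\varrho_0^2$ for small $\epsilon$.*

Write $b=\Psi(a,\epsilon)+w$, with $\|w\|=O(\epsilon^4)$. Since $\Pi^cAw=0$,

$$\dot a=\Pi^cF(\Psi,\epsilon)+O(\epsilon\|w\|),\qquad \dot w=\Pi^fF(\Psi+w,\epsilon)-\partial_a\psi\;\dot a .$$

The first error contributes $O(\epsilon^{-2}\|w\|)$ to $U'$. By (12), (14), and $\partial_a\psi=O(\epsilon)$, the second equation has the form of Lemma 1 with $\varrho_0=O(\epsilon^5)$. This proves (10).

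Now differentiate both equations. A variation $\epsilon^3\hat w$ contributes $O(\epsilon\|\hat w\|)$ to $\hat U'$. A variation $\hat U$ changes $a$ by $O(\epsilon|\hat U|)$. It therefore changes $\dot w$ by $O(\epsilon^5|\hat U|)$ in $\mathcal H_{-1}$. Lemma 1 applies to $\hat w$ with $\varrho_0=O(\epsilon|\hat U|)$, which proves (11). The statement on $|z_1|$ follows from (14). ∎

Theorem 3 also yields the uniform oscillation. For small $\theta>0$, the spatially uniform states with $|Z|\le\theta$ and $\mathcal V\le\epsilon^8$ form a closed convex set. By (10) and (11), this set is forward invariant and contracted. It therefore contains one equilibrium, at which $U=O(\epsilon)$ and $\mathcal V=O(\epsilon^{10})$. This equilibrium is a probability density, because it attracts the smooth positive densities $\Psi$ in the set.

## V. Chaos in the nonlinear Fokker–Planck equation

### A. Horseshoe

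We say that Eq. (8) has a horseshoe if some cross-section contains a rectangle $Q$ and two disjoint closed vertical strips $Q_\pm\subset Q$ such that:

- each strip returns to the section continuously, transversally, and in bounded time;
- its image lies strictly between the top and the bottom of $Q$;
- its two vertical sides land strictly beyond opposite vertical sides of $Q$.

**Lemma 2.** *If Eq. (8) has a horseshoe, then for small $\epsilon$ Eq. (1) has a compact invariant set realizing all its itineraries, with entropy at least $c\epsilon$.*

*Proof.* By (10), the condition $\mathcal V\le\epsilon^8$ is preserved, and the $U$ component of the return map is within $O(\epsilon)$ of the return map of Eq. (8). Consider a path in $Q\times\{\mathcal V\le\epsilon^8\}$ joining the two vertical sides. It contains a subpath in each strip whose image is again such a path. Starting from a path with $w=0$, which consists of positive densities, we realize every finite itinerary.

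For probability densities, $h$ is uniformly bounded and Lipschitz in $(x,t)$. For a given $h$, Eq. (1) is linear and contracts differences at rate $D$, because transport is skew in the norm underlying $N$. Hence any sequence of solutions on growing time intervals has a locally uniformly convergent subsequence. This gives entire solutions with all bi-infinite itineraries, and they form a compact set. The return times are $O(1/\epsilon)$, so the entropy is at least $c\epsilon$. ∎

For $S=1/2$ and $\sigma=0$, Eq. (9) gives $\lambda=19/9$ and $\rho=50/7$. Appendix D proves the following.

**Lemma 3.** *For $\lambda=19/9$, $\rho=50/7$, and a suitable $r$, Eq. (8) has a horseshoe. Orbits from $Q_\pm$ make one excursion into $\pm X>0$ before returning.*

Theorem 1 follows from Lemmas 2 and 3 and Eq. (5). It holds for nearby parameters because the crossing conditions are strict and Theorem 3 is locally uniform.

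### B. Lorenz attractor

Let $(x_L,y_L,z_L)(t_L)$ solve the Lorenz equations with parameters $(10,28,8/3)$. The substitution

$$X=\frac{3x_L}{8\sqrt2},\qquad Z=\frac9{64}\Big(10z_L-\frac{x_L^2}2\Big),\qquad \tau=\frac83t_L$$

gives Eq. (8) with $(\lambda,\rho,r)=(33/8,\,13/2,\,1215/32)$.

Choose $\sigma=17/8-S^2/v^2$, so that $\lambda=33/8$. Equation (9) then gives $\rho>6.52$ at $S=0.85$ and $\rho<6.49$ at $S=0.86$. So $\rho=13/2$ at some intermediate $S$. A choice of $\mu$ matches $r$, and Eq. (5) gives the parameter values stated in Theorem 2.

We use the following known facts.

- The Lorenz equations have an attractor $\mathcal A$ whose only equilibrium is the origin [12].
- It is singular hyperbolic [12,16]. That is, it carries a continuous invariant splitting $E^s\oplus E^{cu}$ in which the line $E^s$ is contracted and dominated by the plane $E^{cu}$. The plane contains the flow direction, and area in it is expanded exponentially.
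- It is a homoclinic class, and so contains a horseshoe [17].

*Proof of Theorem 2.* We first compare $E^{cu}$ with the fast modes, using an argument like that of Ref. [18]. For the point mass at the origin, the smaller Lyapunov exponent on $E^{cu}$ is $-1$. For any other ergodic measure it is $0$, because the flow direction has exponent $0$ and the two exponents have positive sum.

The semi-uniform subadditive ergodic theorem [19] states that a strict upper bound on the growth rate of a continuous subadditive cocycle, valid for all ergodic measures, holds uniformly for long times. Apply it to the inverse of the linearized flow on $E^{cu}$. For any $\varkappa'\in(1,\varkappa)$, vectors in $E^{cu}$ shrink by at most a factor $Ce^{\varkappa'\tau}$.

Let $\varphi$ be the flow of Eq. (8). By (10) and (11), over any fixed time $\tau_1$,

$$\hat U(\tau_1)=d\varphi^{\tau_1}\hat U+O(\epsilon),\qquad \|\hat w(\tau_1)\|\le C_0e^{-\varkappa\tau_1}\|\hat w\|+O(\epsilon)$$

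for unit tangent vectors. Here $C_0$ does not depend on $\tau_1$. Fix $\tau_1$ so large that, on $\mathcal A$, area in $E^{cu}$ grows by a factor of at least $4$. We also require the least stretching factor on $E^{cu}$ to be at least ten times both $\|d\varphi^{\tau_1}|_{E^s}\|$ and $C_0e^{-\varkappa\tau_1}$.

Extend the splitting continuously to a small neighborhood $\mathcal N$ of $\mathcal A$ on whose boundary $\mathcal F$ points strictly inward. Let

$$\mathcal U=\{U\in\mathcal N,\ \mathcal V<\epsilon^8\}.$$

By (10), this set is forward invariant. It contains the uniform oscillation because $0\in\mathcal A$. This proves statement 1.

For small $\mathcal N$ and $\epsilon$, each step of length $\tau_1$ preserves the cone $|\hat U^s|+\|\hat w\|\le|\hat U^{cu}|$. For a plane in this cone, the area of the projection on $E^{cu}$ at least doubles at each step. Along every orbit in $\mathcal U$, the derivative after $n$ steps therefore stretches some vector by at least $c\,2^{n/2}$. This proves statement 2.

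Statement 3 follows from Lemma 2. All inequalities used are strict and locally uniform, so they persist when the four parameters change slightly. ∎

## VI. Concluding remarks

We have proved that the noise-induced instability of Ref. [1] can produce chaos, for an arbitrarily small ratio of noise to coupling. Unlike the reductions of Ref. [1], ours carries error bounds, and it holds at every fixed ratio $D/D_c\in(0,1)$ as $\alpha\to\pi/2$.

The results have three limitations. For $\delta=0$ we obtain a horseshoe, but we have not shown that chaos attracts an open set of initial data. The attractor of Theorem 2 requires an angle $\delta$ that tends to zero but is not small compared with $\cos\alpha$, and its attraction is proved only for no-flux ends. Finally, the chaos is low-dimensional. Proving extensive turbulence for large $L$ is beyond the present method.

## Appendix A: Damping rates of the fast modes

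We show that on each frequency eigenspace of $A$ in $\mathcal H^f$, the time average along $e^{tA}$ satisfies

$$\overline{(Bw,w)_*}\le-\big(2S+\tfrac12S^2\big)|w|_*^2 .\tag{A1}$$

On $\Psi$ we have $\dot b=O(\epsilon^2)$. The $n=1$ equation therefore gives $P=\frac\epsilon2(Rv-iuy\cos x)+O(\epsilon^2)$. The entries of $T^2$ that we need are

$$(T^2)_{nn}=n^2(1+4S+S^2),\qquad (T^2)_{21}=6Rv,\qquad (T^2)_{31}=6S .$$

Along $e^{tA}$, $P_w=\dot w_1-\frac{iu}2w_1$. So the terms of $(Bw)_n$, $n\ge2$, that involve $w_1$, $P_w$, or $\Omega_w$ are

$$J_2=\frac{2S}u\Omega_w-2Rvw_1+2y\cos x\,(\dot w_1-iuw_1),\qquad J_3=-\frac{3iS}u\Big(\dot w_1-\frac{3iu}2w_1\Big).$$

There are no such terms for $n\ge4$. The other terms are a skew transport and $-\frac12T^2$, acting on $(w_2,w_3,\dots)$.

### 1. Frequencies $nu/2$ with $n\ge2$

Here $w$ has only the components $w_n$ and $w_1$, with $\tilde w_1=0$. The damping rate is $\frac12n^2(1+4S+S^2)$ minus the resonant part of $J_n$. The resonant parts of $J_3$ and of the last term of $J_2$ vanish.

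For $n=2$, take $w_2=e^{iut}$ in a mode $j\ge1$. We drop the index $j$ and put $\tilde g=g/u$. Solving for $w_1=\zeta+Rw_2$ gives

$$\zeta=-R\,\frac{(2+\gamma)\cos ut+i(2+\chi)\sin ut}{4-\gamma\chi}.$$

The coefficient of $e^{iut}$ in $J_2$ is then

$$\frac{2S^2\tilde g(2+\gamma)-Sv(4-2\gamma\chi-\gamma-\chi)}{4-\gamma\chi}\le2S^2,$$

since $\tilde g,\gamma,\chi\in[0,1]$.

For $j=0$, one finds $w_1=\frac R2\cos ut$ and $\Omega_w=-\frac u2\cos ut$. The coefficient is then $-S-S^2/2$.

All these damping rates are therefore at least $2+8S$.

### 2. The blocks $A_j$

The terms containing $y$ change $j$ and do not contribute. Let $-\Lambda_j$ be the trace of the first-order correction to $A_j$. For $j\ge2$, the average in (A1) equals $-\frac12\Lambda_j|w|_*^2$.

Write $w_1=w_r+iw_i$ and $e=v+2S\tilde g$. The trace has three contributions.

First, the direct terms in the $n=1$ equation come from the multiplier $g-p$, from $-\bar P_wb_2$, and from $T^2$. They give

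$$g-p-S^2\tilde g-(1+4S+S^2).$$

Second, $J_3$ drives $w_3=-3i\epsilon Sw_1/u$. This feeds back through (7) and gives $-3S^2\tilde g$.

Third, $J_2=-2R(ew_r+ivw_i)$ drives $w_2=\epsilon(\partial_t-iu)^{-1}J_2$. Its contribution to $\zeta$ is

$$-Rw_2=\frac{2S\epsilon}{u(1-\gamma\chi/4)}\Big[-\big(v+\tfrac12e\gamma\big)w_i+i\big(e+\tfrac12v\chi\big)w_r\Big].$$

Inserting this in (7) and adding the three contributions, we obtain

$$\Lambda_j=p+1+4S+S^2-g+4S^2\tilde g-\frac{S\tilde g}{1-\gamma\chi/4}\Big[\tfrac12uv\chi+v^2+e\big(u+\tfrac12v\gamma\big)\Big].$$

For $j=1$ we have $\chi=0$, $\tilde g=1/v$, and $\gamma=2S/v$. This gives $\Lambda_1=2S\sigma+4S+2S^3/v^2=2S\lambda$.

For $j\ge2$ we have $\tilde g\le1/(1+7S)$, so $S\tilde g\le1/8$. The bracket is at most $3v+S\tilde g(3-S)\le3v+3/8$, and its prefactor is at most $4S\tilde g/3$. Since $p\ge0$,

$$\Lambda_j\ge1+4S+S^2-\tilde g\big(1+\tfrac72S\big)\ge4S+S^2 .$$

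This proves (A1).

## Appendix B: Lyapunov functional for the fast modes

Apart from $-\frac12T^2$ and skew transport, $B$ involves only the compact responses of $P$ and $\Omega$. Together with the last property of $|\cdot|_*$ in Sec. III B, this gives

$$q(w):=(Bw,w)_*=-\tfrac12\|Tw\|^2+\mathcal K(w,w).$$

Here $\mathcal K$ is compact on $\mathcal H_{-1}$ and affine in $y$. The projection $\Pi^f$ does not affect $q$, since $|\cdot|_*$ vanishes on $\mathcal H^c$.

To average the unbounded part, we truncate it. For $M>0$ and $0<\theta\le1/2$, put

$$q_M(w)=-\tfrac{1-\theta}2\big(\min(T^2,M)\,w,w\big)+\mathcal K(w,w).$$

Then $q\le q_M-\frac\theta2\|Tw\|^2$. The operator $M-\min(T^2,M)$ acts only on $n$, has finite rank there, and has exponentially decaying coefficients. Hence $q_M$ is also bounded on $\mathcal H_1\times\mathcal H_{-1}$.

**The time averages of $q_M$ converge in norm.** Use the coordinates $(\tilde w_1,w_2,\dots)$. Up to an arbitrarily small error in norm, $q_M$ is a sum of three kinds of terms:

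- a multiple of the conserved form $|w|_*^2$;
- a form in finitely many eigenmodes;
- finitely many local products $\mathrm{Re}\langle w_n\bar w_l\rangle$, with $\tilde w_1$ in place of $w_1$.

A product with $n\ne l$ oscillates with frequencies at least $u/2$. A product with $n=l$ is conserved, up to a compact form when $n=1$. So the averages converge uniformly on the unit ball. Their limit $\bar q_M$ is the sum of its restrictions to the frequency eigenspaces.

**The limit is negative.** Fix $M_0=100$. As $n\to\infty$, the form $\mathcal K$ tends to zero on the eigenspace of frequency $nu/2$. On the same eigenspace, $(\min(T^2,M_0)w,w)/|w|_*^2\to M_0$. So there is $n_0$ such that $\bar q_M$ satisfies the bound (A1) on these eigenspaces for all $n>n_0$, $M\ge M_0$, and $\theta\le1/2$.

The remaining eigenspaces are supported on $n\le n_0$. There $q_M\to q$ uniformly as $M\to\infty$ and $\theta\to0$, and (A1) applies. We can therefore fix $M$, $\theta$, and an averaging time $t_0$ such that

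$$\frac1{t_0}\int_0^{t_0}q_M(e^{tA}w)\,dt\le-\big(2S+\tfrac38S^2\big)|w|_*^2 .$$

These choices are uniform for bounded $y$, and locally uniform in the parameters.

Now define

$$\mathcal V=\tfrac12|w|_*^2+\epsilon\int_0^{t_0}\Big(1-\frac t{t_0}\Big)q_M(e^{tA}w)\,dt .$$

Along $\dot w=Aw$, the derivative of the last integral is the average above minus $q_M(w)$. Also, $e^{tA}$ is bounded on $\mathcal H_{\pm1}$. Under the hypotheses of Lemma 1, it follows that

$$\dot{\mathcal V}\le-\epsilon\big(2S+\tfrac38S^2\big)|w|_*^2-\tfrac{\epsilon\theta}2\|Tw\|^2+C\epsilon^2\|w\|_1^2+C\epsilon\varrho_0\|w\|_1 .$$

The second term absorbs the last two, leaving $C'\epsilon\varrho_0^2$. Dividing by $2S\epsilon$ proves Lemma 1. ∎

## Appendix C: Nonlinear coefficients

At $\epsilon=0$, the Ott–Antonsen manifold $z_n=z^n$ is invariant, and on it

$$\dot z=i\Delta z-\tfrac i2(H+\bar Hz^2),\qquad N=-\langle\ln(1-|z|^2)\rangle .$$

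By uniqueness of $\psi$, the states $\Psi(a,0)$ lie on this manifold to the order considered. They have real $z$ when $a_2=0$. Any formal branch of equilibria also lies on $\Psi$, because $A$ is invertible on $\mathcal H^f$.

**The coefficients $\kappa$ and $\mu$.** Consider a uniform state with $|z|^2=\tilde S$, and a mode with multiplier $g$. Its squared growth rate is

$$-\tfrac14(1-\tilde S)(1-g)\big[1-\tilde S-g(1+\tilde S)\big].$$

Differentiate at $(\tilde S,g)=(S,u/v)$, using $d\tilde S=u\,d\nu$. This gives $\kappa=u^2S/v^2$ and the term $\frac12uS\mu$ in (13).

**The coefficient $m$.** By (13), nonuniform equilibria have $\nu=m\xi^2+\cdots$. They solve $2\Delta z/(1+z^2)=H$. Put

$$z=R+\xi\cos x+\xi^2(c_0+c_2\cos2x)+\cdots,\qquad \Delta=\tfrac v2(1+d\xi^2+\cdots).$$

The first three derivatives of $vz/(1+z^2)$ at $z=R$ are

$$g_1,\qquad d_2=-\frac{2R(3-S)}{v^2},\qquad d_3=-\frac{6(1-6S+S^2)}{v^3}.$$

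Orders two and three give

$$dR+g_1c_0+\tfrac{d_2}4=c_0,\qquad g_1c_2+\tfrac{d_2}4=g_2c_2,\qquad dg_1+d_2\big(c_0+\tfrac{c_2}2\big)+\tfrac{d_3}8=0 .$$

Hence

$$c_2=\frac{(3-S)(1+7S)}{12Ruv},\qquad c_0=-\frac{R(9-2S+S^2)}{12uv}.$$

Expanding $N$ gives $m=2Rc_0/u+v/(2u^2)$, which is the value stated after (13).

**The coefficient $\beta$.** Put $\ell(x)=-\ln(1-z^2)$ for real $z$. Up to an $\epsilon^2$ term and terms of higher weight, Eq. (4) gives

$$\dot N/\epsilon=\langle\Phi(\ell)\rangle-\tfrac12(\gamma_1+p_1)\xi^2,\qquad \Phi(\ell)=1-e^{-\ell}-u^2(e^{2\ell}-e^\ell).$$

At $\ell=-\ln u$, the function $\Phi$ and its first two derivatives equal $0$, $-2S$, and $-4$. The spatial variance of $\ell$ is $2S\xi^2/u^2$. Therefore

$$\dot N/\epsilon=-2S\nu-\Big(\frac{4S}{u^2}+\frac Sv+S\sigma\Big)\xi^2,$$

which is the second equation in (13).

## Appendix D: Homoclinic loop and horseshoe of the amplitude equation

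We prove Lemma 3. Shooting arguments for Lorenz homoclinic loops are classical [20]. Separatrix values have been controlled in other parameter ranges in Ref. [21]. Here we need the location of the loop and the sign of its separatrix value for $\lambda=19/9$ and $\rho=50/7$.

Write $r=k(k+\lambda)$ with $1\le k\le3$. The eigenvalues at the origin are $k$, $-1$, and $-k-\lambda$. Along the unstable separatrix, while $X>0$, define

$$q=X'/X,\quad s=k-q,\quad W=s',\quad V=Z+X^2,\quad \varpi=X^2/V,$$

$$\Gamma=(\rho+1+2q)\varpi,\qquad E=2k+\lambda .$$

Then

$$W=V-s(E-s),\qquad V'=V(\Gamma-1),\qquad \varpi'=\varpi(1+2q-\Gamma).\tag{D1}$$

As $\tau\to-\infty$, we have $s\downarrow0$, $W/s\to2k$, and $\Gamma\to1+2k$.

Call $k$ *crossing* if $W$ stays positive until $s$ exceeds $E$. This is an open condition on $k$. In that case $s$ blows up in finite time, so $X$ changes sign.

### 1. The value $k=1$ is not crossing

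Put $\Pi=(\rho+3)\varpi$, so that $\Gamma=(1-\frac{14}{71}s)\Pi$. We claim that, while $W>0$,

$$W<\tfrac23s(3-s),\qquad \Pi<3-\tfrac56s .$$

Both inequalities hold initially, since (D1) gives $W=2s-\frac{4332}{5183}s^2+\cdots$ and $\Pi=3-\frac{60}{71}s+\cdots$.

Put $l=18-5s$. At a first equality in the second inequality, $\frac{14}{71}<\frac15$ gives

$$\big(\Pi+\tfrac56s\big)'\le-\frac{s\,(6+105s-25s^2)}{180}<0 .$$

At a first equality in the first, $E>4$ gives

$$\frac1V\big[W-\tfrac23s(3-s)\big]'\le-\frac s{30l}\Big(\frac{70}{71}l^2-15l+60\Big)<0 .$$

The last quadratic has negative discriminant. This proves the claim, and so $s<3<E$ while $W>0$.

### 2. The value $k=3$ is crossing

Now $E=73/9$. Put $E_1=99/14$ and $\Gamma_0=1+E/2$, so that $\Gamma=2(E_1-s)\varpi$. We claim that, while $s<E$,

$$W>\tfrac12s(E-s),\qquad \Gamma>\Gamma_0-s .$$

Both inequalities hold initially. For $s>\Gamma_0$ the second is automatic, because $0<\varpi<1$ and $2E_1-\Gamma_0>E$.

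For $s\le\Gamma_0$, we use $E>E_1>\Gamma_0+2$. At a first equality in the second inequality,

$$(\Gamma+s)'=W\frac{E_1-\Gamma_0}{E_1-s}+(\Gamma_0-s)(7-\Gamma_0-s)>s^2-6s+9.8>0 .$$

At a first equality in the first, $[W-\frac12s(E-s)]'=V(\Gamma-\Gamma_0+s)>0$. This proves the claim.

Suppose $s$ never reached $E$. The first inequality would give $E-s=O(e^{-2\tau})$. It also gives $W\ge V/3\ge ce^{-\tau}$, and hence $E-s\ge ce^{-\tau}$. This is a contradiction, so $k=3$ is crossing.

### 3. The homoclinic loop

Let $k_*$ be the largest value in $[1,3]$ that is not crossing. By continuity, $W\ge0$ at $k=k_*$ while $X>0$.

At a zero of $W$ we would have $V'=0$ and $W''=2qV\ge0$. Then $q\ge0$ at all earlier times. Since $Z''+Z'=2\rho qX^2$, this gives $Z'>0$ and $V'>0$, a contradiction. So $W>0$ for all time, and $s$ increases to a limit $s_\infty\le E$.

Suppose $s_\infty\le k$. Then $X$ and $Z$ increase to the nonzero equilibrium, where $V=r$. For $Y=Z(\infty)-Z>0$, the inequality $W>0$ gives $q(\lambda+q)>Y$. Hence

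$$Y''+Y'+\frac{2\rho X^2}{\lambda+q}\,Y\le0 .$$

The coefficient of $Y$ tends to $2\rho r/[(1+\rho)\lambda]>1/4$. By Sturm comparison $Y$ must vanish, which is impossible.

Thus $s_\infty>k$. It follows that $X,Z\to0$, and then $s_\infty=E$ by (D1). The separatrix is a homoclinic loop, and it returns along the positive $Z$ axis with $Z\sim ce^{-\tau}$. Step 1 shows that $k_*>1$.

For $k$ slightly above $k_*$, the separatrix crosses $X=0$ near the origin. The region $X<0$, $X'<0$ is locally forward invariant there, so the separatrix leaves along the opposite branch.

### 4. The separatrix value is positive

Let $(\hat X,\hat X',\hat Z)$ solve the variational equation along the loop and be asymptotic to $(0,0,e^{-\tau})$ as $\tau\to-\infty$. The separatrix value has the sign of $c_u=\lim_{\tau\to+\infty}e^{-k\tau}\hat X$. With $\vartheta=\hat X/X$,

$$\vartheta''+(\lambda+2q)\vartheta'=-\hat Z-2X^2\vartheta,\qquad \hat Z'=-\hat Z+2\rho X^2\vartheta,\qquad \hat s=-\vartheta' .\tag{D2}$$

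Put $\Theta=Z/X^2$ and $I=\rho W-Z'$. Since $\rho>E-1$ for $k\le3$, the identities

$$I'+(\rho+1)I=\rho W(\rho+1-E+2s),\qquad \Theta''+(1+2q)\Theta'=2W\Theta$$

show that $I>0$ and $\Theta'>0$.

Use $s$ as the independent variable. Let $\xi_1$ and $\xi_2$ be the variations of $\ln Z$ and $\Theta$ at fixed $s$. Then

$$\frac{d\xi_1}{ds}=-\frac{Z'V}{ZW^2}\,\xi_1-\frac I{\Theta^2W^2}\,\xi_2,\qquad \frac{d\xi_2}{ds}=-\frac{\Theta'V}{W^2}\,\xi_1+(\cdots)\,\xi_2 .$$

Both off-diagonal coefficients are negative, so the quadrant $\xi_1<0<\xi_2$ is forward invariant.

As $\tau\to-\infty$, Eq. (D2) gives $\hat s\sim e^{-\tau}/(E-1)$. Also,

$$\frac{Z'}W\to\frac{\rho(E+2k)}{\rho+1+2k}>E-1,$$

again because $\rho>E-1$. Hence $Z\xi_1=\hat Z-Z'\hat s/W<0$, while $\xi_2\sim e^{-\tau}/X^2>0$. The solution thus stays in the quadrant. Once $Z'<0$, the negative quantity $\xi_1$ is decreasing, so it cannot tend to zero.

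As $\tau\to+\infty$, $Z'/W\to-(E+1)$. If $c_u\ne0$, then $\xi_1$ eventually has the sign of $-c_u$, so $c_u>0$.

If $c_u=0$, subtract a multiple of the flow direction, which does not change $\xi_1$. This leaves a strong stable solution, for which $\vartheta$ is bounded. Equation (D2) then gives $\hat Z,\hat s=O(X^2)$, and so $\xi_1\to0$. This is a contradiction. Therefore $c_u>0$.

### 5. The horseshoe

Take a section $Z=\text{const}$ near the origin, and let $x_u$ be the signed distance from the stable manifold. We use the standard form of the return map near a symmetric pair of loops [22]. It sends $x_u$ to

$$\mathrm{sgn}(x_u)\big[-d+A_s|x_u|^{1/k}(1+o(1))\big],$$

and it squeezes the other coordinate toward the two arrival points of the separatrices.

Step 4 gives $A_s>0$. By Step 3, $d$ is small and positive for $k$ slightly above $k_*$. Take

$$Q=\{|x_u|\le d/2\},\qquad Q_\pm=\{\pm x_u>0,\ d/4\le A_s|x_u|^{1/k}\le2d\},$$

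with the other coordinate in a fixed interval containing both arrival points in its interior. The strips lie in $Q$ because $k>1$. Their sides land near $\mp3d/4$ and $\pm d$. This proves Lemma 3. ∎
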